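\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\p}{\varphi}
\newcommand{\G}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[$\bZ$-analytic algebras with prescribed K-theory]
{$\bZ$-analytic TAF algebras and Cantor minimal systems with prescribed K-theory}
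\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every unital, simple, infinite-dimensional AF algebra $\fB$, isometric isomorphism of the standard $\bZ$-analytic TAF algebras with C$^*$-envelope $\fB$ is shown to be Borel complete. So is conjugacy within every strong orbit equivalence class of Cantor minimal systems.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

A standard $\bZ$-analytic triangular AF (TAF) algebra is the limit algebra of an ordered Bratteli diagram. Its C$^*$-envelope is the AF algebra of the same diagram with the order forgotten. Peters and Poon \cite{PP}, building on \cite{PW}, showed that two such algebras are isometrically isomorphic exactly when the Ver\v{s}ik partial dynamical systems of their diagrams are conjugate. In this paper we determine how hard this isomorphism problem is when the envelope is simple and is known in advance.

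The same question arises in the program of \cite{HPS} and \cite{GPS}, on which \cite{PP} is modelled. There the dimension group $K^0$ classifies Cantor minimal systems up to strong orbit equivalence, and one would like to know what must be added to it to classify them up to conjugacy. It is known that something must be added. Every entropy occurs in every strong orbit equivalence class \cite{BH,Su}, and so do many different measure-preserving systems \cite{Or}.

The difficulty of a classification problem is measured by Borel reducibility \cite{FS}. Among problems that admit countable structures as complete invariants, the hardest are called \emph{Borel complete}; isomorphism of countable graphs is one. Conjugacy of arbitrary homeomorphisms of the Cantor set is Borel complete \cite{CG}. In contrast, Kaya \cite{Ka} classified pointed Cantor minimal systems by countable sets of reals. These systems correspond to simple ordered diagrams with one maximal and one minimal path. For unpointed Cantor minimal systems, conjugacy and flip conjugacy were recently shown not to be Borel \cite{DGKKK}, and Dai, Deng, Shi, Wu and Yang \cite{D1} proved that conjugacy is Borel complete. That theorem, which concerns the class of all Cantor minimal systems, is the closest predecessor of ours. The same authors treat general minimal compact systems in \cite{D2}.

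Is there any value of the K-theory for which classification becomes easier? We prove that there is none. Given \emph{any} Cantor minimal system $(Y,\psi)$, we assign to each countable graph, in a Borel way, a minimal extension of $(Y,\psi)$ with the same dimension group and the same entropy. Isomorphic graphs give conjugate systems. Nonisomorphic graphs give systems that are not Kakutani equivalent, even after reversing time (Theorem~\ref{t:min}). Hence conjugacy is Borel complete in every strong orbit equivalence class. Likewise, for \emph{any} unital, simple, infinite-dimensional AF algebra $\fB$, isometric isomorphism of the standard $\bZ$-analytic algebras with envelope $\fB$ is Borel complete (Theorem~\ref{t:taf}). This applies, for instance, to the CAR algebra. We do not treat nonsimple envelopes.

The construction also gives information about centralizers. Every countable group embeds in the centralizer of some Cantor minimal system \cite{CP}, and every strong orbit equivalence class contains a system whose centralizer is $\bZ$ \cite{CD}. We find that every closed subgroup of $S_\infty$ is a quotient of a centralizer in every class.

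A natural way to lift permutations to dynamical systems is to approximate them by finite symmetries, as is done in \cite{D2} and, in model theory, in \cite{LU}. This cannot work here, because some dimension groups forbid all symmetries of finite order (Example~\ref{e:torsion}). In Section~\ref{s:chains} we replace finite groups by a category of finite sets, each glued from two earlier ones. In Section~\ref{s:alph} we attach to these sets alphabets of words with exactly prescribed letter frequencies. Such words are familiar from \cite{FRW}. The new point is that the gluing structure reduces all divisibility questions about frequencies to the connectedness of certain bipartite graphs. Section~\ref{s:ext} writes these words along the orbits of $Y$ without creating new K-theory. (For extensions with a prescribed dimension group, without symmetries, see \cite{Su2}.) Section~\ref{s:iso} finds the isomorphisms between the resulting systems, and Section~\ref{s:taf} passes to ordered Bratteli diagrams.

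\section{Preliminaries}\label{s:prelim}

Let $(X,\p)$ be a Cantor minimal system. For a nonempty clopen set $U$, let $\p_U$ denote the first return map. A \emph{return segment} of $U$ is a piece of orbit from one visit to $U$ up to, but not including, the next. Two systems are \emph{Kakutani equivalent} if they have conjugate first return maps.

The group $K^0(X,\p)$ is $C(X,\bZ)$ modulo the coboundaries $g\circ\p-g$. It is ordered by the nonnegative functions and has order unit $[1]$. We write $[U]=[1_U]$, and use the following facts.

\begin{itemize}
\item[(K1)] A nested sequence of Kakutani--Rohlin partitions that generates the topology, with bases shrinking to a point, gives an ordered Bratteli diagram. Its Ver\v{s}ik map is $\p$ and its dimension group is $K^0(X,\p)$. In particular, every class $g$ with $0<g\le[1]$ has the form $[U]$. The $K_0$ group of every unital, simple, infinite-dimensional AF algebra is isomorphic to some $K^0(X,\p)$ as a unital ordered group \cite{HPS}.
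\item[(K2)] Two Cantor minimal systems are strong orbit equivalent if and only if their $K^0$ groups are isomorphic as unital ordered groups \cite{GPS}.
\item[(K3)] A factor map between Cantor minimal systems induces an order embedding of $K^0$ groups \cite{GW}.
\item[(K4)] If the sums of $f\in C(X,\bZ)$ along one forward orbit are bounded, then $f$ is a coboundary \cite[Theorem 14.11]{GH}. (The transfer function is constant modulo $\bZ$, by minimality.)
\end{itemize}

\begin{lemma}\label{l:induce}
If $1_U-1_{U'}=g\circ\p-g$, then $\p_U$ and $\p_{U'}$ are conjugate by a map $z\mapsto\p^{k(z)}z$. If $U$, $U'$ and $g$ come from a factor, so does $k$.
\end{lemma}

\begin{proof}
Number the visits of $z$ to $U$ consecutively, giving the number $0$ to the first visit at a time $\ge0$. Number its visits to $U'$ in the same way, starting from $-g(z)$. Replacing $z$ by $\p z$ lowers both numberings by $1_U(z)$. So matching visits with equal numbers defines the required conjugacy.
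\end{proof}

The next fact is due to Huang, Li and Ye \cite{HLY}. We include a proof.

\begin{lemma}\label{l:indep}
Let $\Omega\subset\{0,1\}^{\bZ}$ be a minimal subshift, and let $Z\subset\bZ$ meet every interval of $h$ integers. Then some function $Z\to\{0,1\}$ does not extend to a point of $\Omega$.
\end{lemma}

\begin{proof}
Choose $k$ with $2^k>2kh$, and a word $w$ of $\Omega$ of length $2kh$. Divide $Z$ into groups of $k$ consecutive elements. At most $2kh$ placements of $w$ cover a given group, so some assignment of values on that group conflicts with all of them. Make such an assignment on every group. Every placement of $w$ covers a group, so an extension of this function contains no copy of $w$. By minimality it is not in $\Omega$.
\end{proof}

An ordered Bratteli diagram $\cD$ has a compact space of infinite paths. Its Ver\v{s}ik map sends each nonmaximal path to its successor, and is a homeomorphism onto the set of nonminimal paths. The diagram also defines a standard $\bZ$-analytic TAF algebra $\fA(\cD)$, whose C$^*$-envelope is the AF algebra of $\cD$.

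\begin{theorem}[{\cite[Theorem 4.8]{PP}}]\label{t:PP}
$\fA(\cD)$ and $\fA(\cD')$ are isometrically isomorphic if and only if the Ver\v{s}ik partial dynamical systems of $\cD$ and $\cD'$ are conjugate.
\end{theorem}

We parametrize these algebras by their diagrams, and Cantor minimal systems by homeomorphisms of $\{0,1\}^{\bN}$. A \emph{graph} will mean a simple graph with vertex set $\bN$. An equivalence relation is \emph{Borel complete} if it and graph isomorphism are Borel reducible to each other. A homeomorphism or Ver\v{s}ik map $\p$ is determined up to conjugacy by the countable Boolean algebra of clopen sets together with the relation ``$U\subset\operatorname{dom}\p$ and $\p(U)=V$''. Thus conjugacy reduces to graph isomorphism in both settings, and only the opposite reductions need proof.

\section{Graphs and chains of finite sets}\label{s:chains}

We regard a graph as a metric space in which distinct vertices are at distance $1$ if they are adjacent and $2$ otherwise. A \emph{shape} is a finite set with a $\{0,1,2\}$-valued pseudometric. An isometric map between pseudometric spaces need not be injective.

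We define shapes $S_0,S_1,\dots$ and certain injective isometric maps $S_m\to S_p$, called \emph{arrows} $m\to p$. Let $S_0$ be empty, let $S_1$ be a point, and let the empty map be an arrow $0\to1$. For $c\ge2$ the shape $S_c$ comes from a \emph{gluing datum}. This consists of two nonidentity arrows $k\to l$ and $k\to r$, with $l,r<c$, and a $\{0,1,2\}$-valued pseudometric on the pushout $S_l\sqcup_{S_k}S_r$ extending those of $S_l$ and $S_r$. We let $S_c$ be this pushout. The two inclusions
\[
e^L:l\to c,\qquad e^R:r\to c
\]
are arrows, and their images are denoted $S_c^L$ and $S_c^R$. Identities and composites of arrows are arrows, and there are no others. For $c=1$ we let $e^L=e^R$ be the arrow $0\to1$.

Each new shape creates a finite, nonzero number of new gluing data. Keeping them in a queue, we arrange that \emph{every gluing datum is used}. The following facts are immediate by induction.
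\begin{itemize}
\item A nonidentity arrow $m\to p$ has $m<p$, is not surjective, and factors through $e^L$ or $e^R$.
\item There is an arrow $0\to c$ for each $c$, and every point of $S_c$ is the image of an arrow $1\to c$.
\end{itemize}

\begin{definition}
A \emph{chain} $\bc$ is a sequence of arrows $c_0\to c_1\to\cdots$ with $c_n\le n$, whose direct limit $M_{\bc}=\bigcup_nS_{c_n}$ is infinite. An \emph{isomorphism} of chains is a bijection $g:M_{\bc}\to M_{\bd}$ whose restriction to each $S_{c_n}$ is an arrow into some $S_{d_m}$, and whose inverse has the corresponding property.
\end{definition}

The next proposition is an instance of the theory of Fra\"{\i}ss\'e sequences \cite{Ku}.

\begin{proposition}\label{p:chain}
To each graph $\G$ one can assign a chain $\bc(\G)$ and an isometric surjection $\lambda_\G:M_{\bc(\G)}\to\G$ with the following properties.
\begin{enumerate}
\item Each finite part of $\bc(\G)$ depends on only a finite part of $\G$.
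\item Every isomorphism $\bc(\G)\to\bc(\G')$ induces an isomorphism $\G\to\G'$, and every isomorphism $\G\to\G'$ is induced in this way.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{$\G$-object} is a pair $(c,\lambda)$ with $\lambda:S_c\to\G$ isometric. A \emph{$\G$-arrow} is an arrow that commutes with the maps to $\G$. Any two $\G$-arrows with a common domain can be completed to a commuting square. This is trivial if one of them is an identity. Otherwise the pushout maps to $\G$, and pulling back the metric of $\G$ gives a gluing datum.

Starting with $c_0=0$, we build a sequence of $\G$-objects $(c_n,\lambda_n)$, joined by $\G$-arrows, such that
\begin{itemize}
\item[$(*)$] for every $\G$-arrow $\al$ with domain $(c_n,\lambda_n)$, there is a $\G$-arrow $\beta$ into some later $(c_m,\lambda_m)$ such that $\beta\al$ is the connecting arrow.
\end{itemize}
List all triples consisting of an integer $n$, an arrow $\al$, and a map from the codomain of $\al$ to $\bN$, each infinitely often. When the current triple describes a $\G$-arrow out of an object $(c_n,\lambda_n)$ already built, complete it and the connecting arrow to the last object to a square. Append the new corner to the sequence, first inserting enough identity arrows to keep $c_n\le n$. This gives $(*)$ and (1). Applying $(*)$ to the arrow $0\to1$ shows that $\lambda_\G=\bigcup_n\lambda_n$ is onto.

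An isomorphism of chains is an isometry, and $\G$ is the metric quotient of $M_{\bc(\G)}$. This proves the first half of (2). Conversely, identify $\G$ with $\G'$ by a given isomorphism. We then have two sequences of $\G$-objects satisfying $(*)$. Start with the empty arrow and apply $(*)$ to the two sequences alternately, moving further out each time. We obtain $\G$-arrows back and forth in which each composite of two consecutive arrows is a connecting arrow. Their limit is the required isomorphism.
\end{proof}

\section{Alphabets with prescribed frequencies}\label{s:alph}

Let $A$ be a finite set. An arrow $\al:m\to p$ gives a restriction map $\al^*:A^{S_p}\to A^{S_m}$. Consider nonempty sets $W^c\subset A^{S_c}$, $0\le c\le N$, with $\al^*W^p\subset W^m$ for all arrows. Their elements are called \emph{letters}. A \emph{weight} is a family of integer-valued signed measures $\nu^c$ on $W^c$ such that each $\al^*$ carries $\nu^p$ to $\nu^m$. All the $\nu^c$ then have the same total mass $|\nu|$.

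\begin{definition}
The family $(W^c)_{c\le N}$ is \emph{good} if the following hold.
\begin{itemize}
\item[(W1)] $\al^*W^p=W^m$ for every arrow $\al:m\to p$.
\item[(W2)] For $c\ge2$, any two letters of $W^c$ that agree on $S_c^L\cap S_c^R$ are joined by a sequence in $W^c$ in which consecutive terms agree on $S_c^L$ or on $S_c^R$.
\item[(W3)] If $\al:m\to p$ is an arrow and $\xi\in S_p\setminus\al(S_m)$, then some two letters of $W^p$ agree on $\al(S_m)$ and differ at $\xi$.
\item[(W4)] There is a weight giving positive mass to every letter.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:extend}
In a good family, every weight on $(W^c)_{c\le q}$ extends to a weight on $(W^c)_{c\le N}$. In particular there is a weight of mass $1$.
\end{lemma}

\begin{proof}
We extend one step at a time. The step to $c=1$ is trivial. Let $S_c$ be glued from $S_l$ and $S_r$ along $S_k$. Regard $W^c$ as the edge set of a bipartite graph on disjoint copies of $W^l$ and $W^r$. By (W1) and (W2), its components are the fibres over the letters $z\in W^k$. On such a component $\nu^l$ and $\nu^r$ have the same total, namely $\nu^k(z)$. By removing the leaves of a spanning tree one at a time, we find integers on the edges whose sums at the vertices are given by $\nu^l$ and $\nu^r$. This defines $\nu^c$. It is compatible with all nonidentity arrows into $c$, since these factor through $e^L$ or $e^R$.
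\end{proof}

We now define finite sets $A_n$ and good families $W_n^c\subset A_n^{S_c}$, $c\le n+1$. Begin with $A_0=\{0,1\}$ and $W_0^c=A_0^{S_c}$ for $c=0,1$.

Given level $n$, choose finitely many weights $\nu_1,\nu_2,\dots$ that generate the group of all weights, give mass at least $5$ to every letter, and satisfy $|\nu_1|=|\nu_2|+1$. To find them, let $\nu_2$ be a large multiple of a positive weight, and add it to each member of a finite generating set that includes a weight of mass $1$. Put
\[
I_n=\bigsqcup_jI_n^j,\qquad |I_n^j|=|\nu_j|,\qquad
G_n=\prod_j\operatorname{Sym}(I_n^j),\qquad A_{n+1}=A_n^{I_n}.
\]
Identify $A_{n+1}^{S_c}$ with $(A_n^{S_c})^{I_n}$, and for $c\le n+1$ set
\begin{equation}\label{e:type}
W_{n+1}^c=\Big\{(w_i)\in(W_n^c)^{I_n}:\ \sum_{i\in I_n^j}\delta_{w_i}=\nu_j^c\ \text{ for all }j\Big\}.
\end{equation}
The group $G_n$ acts transitively on each of these sets and commutes with the restriction maps. For the new value $c=n+2$, with $S_c$ glued from $S_l$ and $S_r$ along $S_k$, let $W_{n+1}^c$ be the full fibre product of $W_{n+1}^l$ and $W_{n+1}^r$ over $W_{n+1}^k$.

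\begin{lemma}
The family $(W_{n+1}^c)_{c\le n+2}$ is good.
\end{lemma}

\begin{proof}
First consider $c\le n+1$. The restriction maps are equivariant maps between transitive $G_n$-sets. So they are onto and preserve the uniform probability measures. For (W3), take two letters that witness (W3) at level $n$, and interchange an occurrence of each within $I_n^1$.

For (W2), write $\sim$ for the relation of being joined. Fix $w\in W_{n+1}^c$, with restriction $z$ to $S_c^L\cap S_c^R$. The stabilizer $G_z$ of $z$ is transitive on the letters with restriction $z$. It is the product of the symmetric groups of the sets $\{i\in I_n^j:z_i=\zeta\}$. Since $G_n$ preserves $\sim$, the set $H=\{\sigma\in G_z:\sigma w\sim w\}$ is a subgroup. It contains the transposition of $i,i'\in I_n^j$ whenever $w_i$ and $w_{i'}$ agree on $S_c^L$ or on $S_c^R$. Every letter of $W_n^c$ occurs in every block $I_n^j$. So, by (W2) at level $n$, these transpositions connect each set $\{i\in I_n^j:z_i=\zeta\}$. Hence $H=G_z$, as required.

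Now let $c=n+2$. Conditions (W1) and (W2) are clear for a full fibre product of surjections. The relatively independent coupling of the uniform measures is positive and rational, and clearing denominators gives (W4). For (W3) we may assume $\al=e^L\al'$. If $\xi\in S_c^L$, use (W3) for $\al'$ and then (W1). Otherwise choose two letters of $W_{n+1}^r$ that agree on the image of $S_k$ and differ at $\xi$, and glue both to the same letter of $W_{n+1}^l$.
\end{proof}

The only maps that respect all these frequencies are the obvious ones.

\begin{proposition}\label{p:letters}
Let $1\le m\le n$ and $p\le n$. Suppose that $\Phi:W_n^p\to W_n^m$, applied entrywise, maps $W_j^p$ into $W_j^m$ for $j=n+1$ and $j=n+2$. Then $\Phi=\al^*$ for some arrow $\al:m\to p$.
\end{proposition}

\begin{proof}
The weights used to define level $n+2$ generate all weights at level $n+1$. Hence
\begin{equation}\label{e:push}
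\Phi_*\nu^p=\nu^m\quad\text{for every weight $\nu$ at level $n+1$.}
\end{equation}
Let $q=\max(m,p)$. Take letters $a,a',b,b',v\in W_n^q$ such that $a,a'$ agree on $S_q^L$ and $b,b'$ agree on $S_q^R$. Choose $w\in W_{n+1}^q$ whose first five entries in $I_n^1$ are $a,a',b,b',v$. With $\sigma=(1\,2)$ and $\sigma'=(3\,4)$, put
\[
\nu^q=\delta_w-\delta_{\sigma w}-\delta_{\sigma'w}+\delta_{\sigma\sigma'w}.
\]
Restriction along $e^L$ or $e^R$ sends this measure to $0$. So we may put $\nu^c=0$ for $c<q$ and extend to a weight by Lemma~\ref{l:extend}. We have $\nu^q\ne0$ whenever $a\ne a'$ and $b\ne b'$, and by (W3) such choices exist.

If $p<m$, such a choice contradicts \eqref{e:push}. If $p=m$, it gives $\Phi_*\nu^q=\nu^q\ne0$. Comparing fifth entries yields $\Phi(v)=v$, so $\Phi$ is the identity.

If $p>m$, then $\Phi_*\nu^p=0$. Thus $\Phi(a)=\Phi(a')$ or $\Phi(b)=\Phi(b')$ for every choice of the two pairs. The pairs are chosen independently, so one of these alternatives always holds. Say $\Phi=\Psi\circ(e^L)^*$. By (W1), $\Psi$ satisfies the hypothesis of the proposition with a smaller $p$, and induction finishes the proof.
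\end{proof}

\section{Extensions of a Cantor minimal system}\label{s:ext}

We shall write the entries of a letter of level $n+1$ along an orbit, following a continuous function with values in $I_n$. That function must be balanced in the sense of the next lemma. This is the first of two places where $|I_n^1|=|I_n^2|+1$ is used.

\begin{lemma}\label{l:balance}
Let $(B,T)$ be a Cantor minimal system and $\tau$ a continuous map from $B$ to a finite set. Let $y_0\in B$ and $\omega:\{0,\dots,R\}\to I_n$. There is a continuous map $\iota:B\to I_n$ such that:
\begin{enumerate}
\item for some $y\in B$, we have $\tau(T^ky)=\tau(T^ky_0)$ and $\iota(T^ky)=\omega(k)$ for $0\le k\le R$;
\item if a nonempty clopen set has small enough diameter, then along each of its return segments the multiset of values of $(\tau,\iota,\iota\circ T)$ is invariant under $(t,i,j)\mapsto(t,\sigma i,\sigma j)$ for all $\sigma\in G_n$.
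\end{enumerate}
\end{lemma}

\begin{proof}
Put $z=T^{-2}y_0$, $t^-=\tau(T^{-1}z)$ and $t^+=\tau(z)$. Fix $o\in I_n$. By minimality, choose integers $k_i\ge R+4$ for $i\in I_n\setminus\{o\}$, at mutual distance at least $2$, with $\tau(T^{k_i-1}z)=t^-$ and $\tau(T^{k_i}z)=t^+$. Let $U$ be a clopen neighbourhood of $z$ on which $\tau\circ T^k$ is constant for $-1\le k\le\max k_i$, and whose return times exceed $1+\max k_i$. Call the return segments of $U$ \emph{columns}. Two columns are of the same \emph{kind} if they carry the same word of $\tau$-values. There are finitely many kinds.

The \emph{plain filling} of a column with background $b\in I_n$ puts $o$ in position $0$, puts $i$ in position $k_i$, and puts $b$ everywhere else. For $\rho\in G_n$, the \emph{$\rho$-filling} is the plain filling with background $\rho o$, with positions $2,\dots,R+2$ overwritten by $\rho\circ\omega$. Every filling begins with $o$, so each column is followed by $o$.

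The triples along a plainly filled column are $(t^-,b,i)$ and $(t^+,i,b)$, once for each $i\in I_n$, together with further triples $(t,b,b)$ whose multiplicities depend only on the kind. So $\sigma$ carries the multiset for background $b$ to that for background $\sigma b$. In the same way it carries the multiset of the $\rho$-filling to that of the $\sigma\rho$-filling.

Choose a nonempty clopen $U'\subset U$ so small that each of its return segments contains at least $|G_n|+|I_n^2|^2$ columns of each kind. In each such segment, give the first $|G_n|$ columns of each kind the $\rho$-fillings, one for each $\rho$. The number of remaining columns of that kind is a nonnegative integer combination of $|I_n^1|$ and $|I_n^2|$. Divide them into groups of these two sizes, by a rule depending only on their number. Fill each group plainly, with backgrounds running through $I_n^1$ or $I_n^2$.

This defines a continuous $\iota$ satisfying (1), and the multiset of triples on each return segment of $U'$ is invariant. By (K4), the indicator functions of the triples $(t,i,j)$ and $(t,\sigma i,\sigma j)$ differ by a coboundary. Then (2) holds for every clopen set on which the finitely many transfer functions are constant.
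\end{proof}

\subsection{A hierarchy of sites}

Fix a Cantor minimal system $(Y,\psi)$ and a metric on $Y$. We construct nonempty clopen sets $Y=B_0\supset B_1\supset\cdots$, continuous surjections $\tau_n:B_n\to V_n$ onto finite sets, and continuous maps $\iota_n:B_n\to I_n$.

Given $y\in Y$, call $s\in\bZ$ an \emph{$n$-site} if $\psi^sy\in B_n$. Its \emph{type} is $\tau_n(s)=\tau_n(\psi^sy)$ and its \emph{index} is $\iota_n(s)=\iota_n(\psi^sy)$. The neighbouring sites of the same level are $s^-$ and $s^+$, and $h_n$ is the largest possible value of $s^+-s$.

Each $n$-site will be a \emph{child} of one $(n+1)$-site, its \emph{parent}. The rule will be equivariant and locally constant in $y$, and each parent will have children of all indices. Thus every integer $k$ has ancestors $k=k^{(0)},k^{(1)},\dots$, and at level $n$ it has the \emph{address} $(\iota_j(k^{(j)}))_{j<n}$.

A labelling $x_n$ of the $n$-sites by elements of $A_n^{S_c}$ determines labellings at all lower levels by
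\[
x_j(u)=x_{j+1}(\text{parent of }u)_{\iota_j(u)}.
\]
For $n\ge c$, let
\[
X_n^c\subset Y\times(A_0^{S_c})^{\bZ}
\]
be the set of pairs $(y,x_0)$ obtained from arbitrary labellings $x_n$ with values in $W_n^c$. The pair $(y,x_0)$ determines $x_n$, and we also write $x$ for $x_0$. The set $X_n^c$ is closed and invariant under $\p=\psi\times\text{shift}$. It is defined as soon as $B_n$ and the lower levels are. We write $\pi$ for every projection onto $Y$.

The construction attends to two countable lists. The first is a sequence $(U_n,U_n')$ in which each pair of nonempty clopen subsets of $Y$ with different classes in $K^0(Y,\psi)$ appears infinitely often.

The second is a list of all \emph{tests} $(c,f,U,\Omega)$. Here $f$ is a continuous $\{0,1\}$-valued function on $Y\times(A_0^{S_c})^{\bZ}$, and $U\subset Y$ is nonempty and clopen. The set $\Omega$ is the minimal subshift of itineraries, relative to a clopen set, of some first return map of $\psi$ or $\psi^{-1}$. A point \emph{passes} the test if the values of $f$ at its successive visits to $\pi^{-1}(U)$ form a sequence in $\Omega$.

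There are two versions of the construction, which we call \emph{straight} and \emph{interlaced}. They differ only in part (a) of Step 2. Suppose that $B_n$ and all lower levels have been defined.

\smallskip
\noindent\textbf{Step 1.} Choose $\tau_n$ so fine, and $R_n\ge2$ so large, that the following hold.
\begin{itemize}
\item[(T1)] The type of an $n$-site $s$ determines $s^+-s$. For $|k|\le h_n+n$, it determines $\psi^{s+k}y$ to within $1/(n+1)$. It also determines the positions, relative to $s$, of the ancestors of $s+k$ up to level $n$, and the types and indices of those below level $n$.
\item[(T2)] Suppose that one of the first $n$ tests has $c\le n$ and is failed by a point of $X_n^c$. Then some word of types and letters, read from such a point on $R_n$ consecutive $n$-sites, forces failure for every point of $X_n^c$ in which it occurs.
\end{itemize}
We can arrange (T2) because failure is witnessed by finitely many values of $f$. These depend only on finitely many letters and on a clopen condition on $y$.

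\smallskip
\noindent\textbf{Step 2.} Fix distinct $o,o'\in I_n$; we suppress their dependence on $n$. Along a finite run of consecutive $n$-sites of some $y_0\in B_n$ we lay out a \emph{marker}. Each of its sites keeps its type, receives an index, and is declared \emph{old} or \emph{new}. Sites whose index is not specified receive $o$. From left to right the marker has five parts.

\begin{itemize}
\item[(a)] The \emph{transition zone}. It begins with $|I_n|$ old sites carrying each index once. In the straight version it then ends with one new site.

In the interlaced version, put $q=|I_n^2|$ and choose further sites $s_1<\dots<s_{2q+1}$, no two adjacent, all of the same type $t_*$. The status changes between old and new from each $s_j$ to $s_j^+$, and nowhere else. The old sites $s_1,s_3,\dots,s_{2q+1}$ receive the indices in $I_n^1$, once each. The old sites $s_2^+,s_4^+,\dots,s_{2q}^+$ receive those in $I_n^2$, once each. The zone ends at $s_{2q+1}^+$.

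In both versions, all later sites of the marker are new. Let $\ell_n$ be the length of the zone as an interval of $\bZ$.

\item[(b)] A single site with index $o'$, at a distance $D_n>n(\ell_n+|I_n|h_n)$ from the first new site $s$. We choose it so that
\begin{equation}\label{e:drift}
\Big|\sum_{s\le k<s+D_n}(1_{U_n}-1_{U_n'})(\psi^ky_0)\Big|>4h_n+n.
\end{equation}
This is possible by (K4), since the $n$-sites have bounded gaps.

\item[(c)] The \emph{catalogue}, which starts more than $nD_n$ further on. It consists of $|I_n|$ consecutive sites carrying each index once.

\item[(d)] The \emph{rich zone}. Here every word of $R_n$ types that occurs in $Y$ appears together with every word of $R_n$ indices. This is possible by minimality.

\item[(e)] Three more sites. The middle one is the \emph{centre}.
\end{itemize}
Let $L_n$ be the length of the marker as an interval of $\bZ$.

\smallskip
\noindent\textbf{Step 3.} Apply Lemma~\ref{l:balance} to $\psi_{B_n}$, $\tau_n$ and the marker. This gives $\iota_n$ and an occurrence of the marker. Let $B_{n+1}\subset B_n$ be a clopen neighbourhood of the point at the centre of that occurrence, so small that the following hold.
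\begin{itemize}
\item[(B1)] Every $(n+1)$-site is the centre of a copy of the marker, with the same types and indices. By (T1), the spacing is also the same.
\item[(B2)] Consecutive $(n+1)$-sites are more than $(n+2)L_n+n\log|A_{n+1}|$ apart.
\item[(B3)] For consecutive $(n+1)$-sites $s<s'$, the multiset of triples $(\tau_n(u),\iota_n(u),\iota_n(u^+))$, over the $n$-sites $u\in[s,s')$, is $G_n$-invariant.
\end{itemize}
The parent of an $n$-site $u\in[s,s')$ is $s'$ if $u$ is a new site of the marker centred at $s'$, and is $s$ otherwise. This completes the construction. From now on a marker means a copy centred at an $(n+1)$-site.

\smallskip
The centre of a marker and its two neighbours are children of the centre. By induction on $n$, for each $n$-site $s$ we therefore have
\begin{equation}\label{e:anc}
k^{(n)}\in\{s,s^+\}\ \text{ if }s\le k\le s^+,\qquad k^{(n)}=s\ \text{ if }|k-s|\le n.
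\end{equation}
In particular $|k^{(n)}-k|\le h_n$. Combining \eqref{e:anc} with (T1) gives the following.

\begin{lemma}\label{l:local}
Let $f$ be a locally constant function on $Y\times(A_0^{S_c})^{\bZ}$. For all large $n$, all $z\in X_n^c$ and all $n$-sites $s$, the word $(f(\p^kz))_{s\le k<s^+}$ depends only on $(\tau_n(s),x_n(s),x_n(s^+))$. \qed
\end{lemma}

\subsection{Minimality and the dimension group}

By \eqref{e:type} the sets $X_n^c$ decrease with $n$. Put $X^c=\bigcap_{n\ge c}X_n^c$. For a chain $\bc$, put
\[
X_{\bc}=\varprojlim X^{c_n}\subset Y\times(A_0^{M_{\bc}})^{\bZ}.
\]

\begin{proposition}\label{p:minimal}
In both versions the following hold.
\begin{enumerate}
\item $X^c$ and $X_{\bc}$ are Cantor minimal extensions of $Y$, with the same entropy as $Y$. Each arrow $\al:m\to p$ gives a factor map $\al^*:X^p\to X^m$.
\item For $n\ge c$, every letter of $W_n^c$ occurs in $X^c$. Distinct points $\xi\in S_c$ give distinct functions $x(0)(\xi)$ on $X^c$.
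\item If all points of $X^c$ pass a test, then so do all points of $X_n^c$, for large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n\ge c$. Each letter of $W_{n+1}^c$ has all letters of $W_n^c$ among its entries. Hence every rich zone of level $n$, in every point of $X^c$, shows each occurring word of $R_n$ types together with each word of $R_n$ letters. By Lemma~\ref{l:local}, every orbit in $X^c$ meets every nonempty clopen subset. By (T2) we also get (3).

The map $\al^*$ sends $X^p$ into $X^m$, and is onto by minimality. An inverse limit of minimal systems is minimal. All these systems are infinite and zero-dimensional, so their spaces are Cantor sets.

Let $\xi\ne\xi'$. Apply (W3) to an arrow $1\to c$ with image $\xi'$. This gives a letter $w\in W_n^c$ with $w(\xi)\ne w(\xi')$. Every address is realized by a descendant of each $n$-site, so (2) follows.

Finally, fix $y$, and let $\delta_n$ be the least gap between $n$-sites. The fibre of $X^c$ over $y$ shows at most $|A_n|^{|S_c|(N/\delta_n+3)}$ words on an interval of length $N$. By (B2), $\delta_n^{-1}\log|A_n|\to0$, so all fibres have entropy zero. The entropy of an extension is at most that of the factor plus the supremum of the fibre entropies \cite[Theorem 17]{Bo}. Thus $X^c$, and hence $X_{\bc}$, has the entropy of $Y$.
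\end{proof}

An isomorphism of chains $g:M_{\bd}\to M_{\bc}$ now induces a conjugacy $g^*:X_{\bc}\to X_{\bd}$ that commutes with $\pi$.

\begin{proposition}\label{p:K}
In the interlaced version, $\pi^*:K^0(Y,\psi)\to K^0(X_{\bc},\p)$ is an isomorphism of unital ordered groups.
\end{proposition}

\begin{proof}
By (K3) it suffices to show that each $f\in C(X^c,\bZ)$ is cohomologous to a function of $y$. Fix a large $n$. By Lemma~\ref{l:local}, the sum of $f$ from an $n$-site $u$ up to the next is a function $g(\tau_n(u),x_n(u),x_n(u^+))$.

Let $y\in B_{n+1}$, and let $s'$ be its first positive $(n+1)$-site. For $a,b\in W_{n+1}^c$, label the sites $0$ and $s'$ by $a$ and $b$. Let $\Sigma(y;a,b)$ be the resulting sum of $g$ over the $n$-sites $u\in[0,s')$.

The terms in which $u$ and $u^+$ are both children of $0$ depend only on $y$ and $a$. The terms in which both are children of $s'$ lie in the marker, and depend only on $b$. The remaining terms add up to
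\[
\sum_{i\in I_n^1}g(t_*,a_i,b_o)+\sum_{i\in I_n^2}g(t_*,b_o,a_i),
\]
which is independent of $a$ by \eqref{e:type}. Therefore $\Sigma(y;a,b)=P(y;a)+Q(b)$ for some functions $P$ and $Q$. On the other hand,
\[
\Sigma(y;a,a)=\sum_ug\big(\tau_n(u),a_{\iota_n(u)},a_{\iota_n(u^+)}\big).
\]
By (B3) this is a $G_n$-invariant function of $a$. Since $G_n$ is transitive on $W_{n+1}^c$, it is a continuous function $F(y)$ of $y$ alone. Hence
\[
\Sigma(y;a,b)=F(y)+Q(b)-Q(a).
\]
Extend $F$ by zero to $Y$. The terms in $Q$ telescope, so $f-F\circ\pi$ has bounded sums along orbits. By (K4) it is a coboundary.
\end{proof}

\section{Isomorphisms between the extensions}\label{s:iso}

Until Theorem~\ref{t:min}, either version of the construction may be used. We first record where the children of an $(n+1)$-site $s$ lie.

Its first child has index $o$. Its first child with index $o'$ comes $D_n$ later, and its first children with the other indices lie in the catalogue. All of these are at fixed distances from $s$. Its last child with a given index lies in the transition zone of the next marker, at a fixed distance from $s^+$. In particular, the first and the last child with a given index are strictly increasing functions of $s$.

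It follows that the first level-$0$ descendant of an $n$-site $s$ is $s-\kappa_n$, for a constant $\kappa_n\le h_n$. The sets $\psi^{-\kappa_n}B_n$ decrease. On $\psi^{-\kappa_{n+1}}B_{n+1}$ the type of the $n$-site $\kappa_n$ is constant, so by (T1) the diameters tend to $0$. Define $y_*$ by
\[
\bigcap_n\psi^{-\kappa_n}B_n=\{y_*\}.
\]

\begin{lemma}\label{l:split}
\begin{enumerate}
\item Suppose two points of $X^m$ over the same $y$ have a first (respectively, last) difference at $k$. Then each ancestor of $k$ is first (respectively, last) among the children of its parent that have its index.
\item Let $\xi\in S_p$, and let $k=0$ or $k=D_n$ with $n\ge p$. There are two points of $X^p$ over $y_*$ that agree before $k$ and whose values at $k$ differ at $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each $n$, the value $x(k)$ depends only on the letter at $k^{(n)}$ and the address of $k$. So $k$ is the first descendant of $k^{(n)}$ with that address. By the monotonicity noted above, it is reached by taking at each level the first child with the required index. The other case is the same.

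(2) By compactness it is enough to find the points in $X_N^p$ for all large $N$. Call the entry of a letter at the address $(o,\dots,o)$ its \emph{head}. Both $0$ and $1$ occur as heads in $W_j^1$, by induction on $j$. By (W1), each $W_j^p$ with $j\ge p$ contains two letters whose heads differ at $\xi$.

Suppose two labellings of some level agree before the site $s$. Then at each lower level they agree before the first descendant of $s$. The letters at that descendant are found by repeatedly taking the entry $o$.

For $k=0$, put two letters whose heads differ at $\xi$ at the $N$-site $\kappa_N$, and label all other $N$-sites alike. For $k=D_n$, take $w,w'\in W_n^p$ whose heads differ at $\xi$. Choose $a,a'\in W_{n+1}^p$ with $a_o=a'_o$, $a_{o'}=w$ and $a'_{o'}=w'$. At $\kappa_N$ put two letters whose iterated $o$-entries at level $n+1$ are $a$ and $a'$, and label the other $N$-sites alike. The labellings at level $n$ then agree before $\kappa_n+D_n$, where they take the values $w$ and $w'$. The first level-$0$ descendant of this site is $D_n$.
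\end{proof}

For a nonempty clopen $U\subset Y$, write $X_{\bc}|U$ for $\pi^{-1}(U)$ and $\p_U$ for its first return map. In the next two lemmas and the proposition that follows them,
\[
\Phi:X_{\bc}|U\to X_{\bd}|U'
\]
is a homeomorphism with $\Phi\circ\p_U=\p_{U'}^{\ep}\circ\Phi$, where $\ep=\pm1$.

\begin{lemma}\label{l:descend}
There is a continuous map $\theta:U\to U'$ with $\pi\circ\Phi=\theta\circ\pi$.
\end{lemma}

\begin{proof}
It suffices to show that $f=1_O\circ\pi\circ\Phi$ is a function of $y$ for each clopen $O\subset U'$. This function factors through some $X^c|U$, and we extend it to a continuous $\{0,1\}$-valued function on $Y\times(A_0^{S_c})^{\bZ}$. Let $\Omega$ be the subshift of itineraries of $\psi_{U'}^\ep$ relative to $O$. All points of $X^c$ pass the test $(c,f,U,\Omega)$. By Proposition~\ref{p:minimal}, so do all points of some $X_n^c$.

Suppose $f$ takes both values over some $y\in U$. On $X_n^c$, the function $f$ depends only on a clopen partition of $Y$ and on the letters at the $n$-sites in some interval $[-r,r]$. So $y$ has a neighbourhood $N\subset U$, over each point of which either value of $f$ can be forced by a choice of these letters. By minimality there is a two-sided sequence of times $k$ with $\psi^ky\in N$, whose gaps are bounded and exceed $2r$. In $X_n^c$ the letters may be chosen freely. Hence the values of $f$ at these times can be prescribed arbitrarily, contrary to Lemma~\ref{l:indep}.
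\end{proof}

\begin{lemma}\label{l:pin}
We have $\ep=1$ and $[U]=[U']$. Moreover, $\theta$ maps some point of the orbit of $y_*$ into that orbit.
\end{lemma}

\begin{proof}
Choose $k_0$ with $\psi^{k_0}y_*\in U$, and put $y'=\theta(\psi^{k_0}y_*)$. Let $E$ be the set of visiting times of $y_*$ to $U$, and $E'$ that of $y'$ to $U'$. The equation $\theta(\psi^ky_*)=\psi^{\gamma(k)}y'$ defines a bijection $\gamma:E\to E'$, increasing if $\ep=1$ and decreasing otherwise. Extend $\gamma$ to $\bZ$ by making it constant from each element of $E$ up to the next. Since $E$ and $E'$ have bounded gaps, $\ep(\gamma(D_n)-\gamma(0))/D_n$ lies between two positive constants for large $n$.

For $z=(y_*,x)\in X_{\bc}$, write $\Phi(\p^{k_0}z)=(y',x')$. Fix $\xi\in M_{\bc}$. By uniform continuity of $\Phi^{-1}$, there is a shape $S_m$ of the chain $\bd$ such that $x(k)(\xi)$ is determined by $x'|_{S_m}$ within a bounded distance of $\gamma(k)$. By uniform continuity of $\Phi$, there is a shape $S_p\ni\xi$ of the chain $\bc$ with the following property. For $k\in E$, the values of $x'|_{S_m}$ from $\gamma(k)$ up to the next element of $E'$ are determined by $x|_{S_p}$ within a bounded distance of $k$.

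Lift the pairs of Lemma~\ref{l:split}(2) to $X_{\bc}$, and restrict their images to $S_m$. We obtain pairs in $X^m$ over $y'$. They have a first difference if $\ep=1$, and a last difference if $\ep=-1$, at positions
\[
j=\gamma(0)+O(1),\qquad j_n=\gamma(D_n)+O(1).
\]
Let $u_n$ and $v_n$ be the level-$n$ ancestors of $j$ and $j_n$. Since $h_n/D_n\to0$, the ratio $\ep(v_n-u_n)/D_n$ lies between two positive constants for large $n$.

By Lemma~\ref{l:split}(1), both sites lie in markers. Distinct markers are more than $nD_n$ apart, so for large $n$ both lie in the same one. If $\ep=-1$, both lie in its transition zone, whose length is less than $D_n/n$. This is impossible, so $\ep=1$.

Thus $u_n<v_n$, and each is the first child of the centre with its index. The catalogue has length less than $D_n/n$, and it lies more than $nD_n$ beyond the first children with indices $o$ and $o'$. So for large $n$, $u_n$ is the first child of the centre and $v_n=u_n+D_n$.

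It follows that $u_n-\kappa_n$ is eventually a constant $k$. Then $\psi^ky'\in\psi^{-\kappa_n}B_n$ for all large $n$, so $\psi^ky'=y_*$.

Finally, $|E\cap[0,D_n)|$ and $|E'\cap[\gamma(0),\gamma(D_n))|$ differ by $O(1)$. Moving the four endpoints, we see that
\[
\Big|\,|E\cap[\kappa_n,\kappa_n+D_n)|-|E'\cap[u_n,u_n+D_n)|\,\Big|\le4h_n+O(1).
\]
Both intervals here are copies of the part of the marker that appears in \eqref{e:drift}. For large $n$, the types determine the visits to $U$ and $U'$ along this part, by (T1). If $[U]\ne[U']$, then $(U_n,U_n')=(U,U')$ for infinitely many $n$, and \eqref{e:drift} is contradicted.
\end{proof}

\begin{proposition}\label{p:rigid}
The chains $\bc$ and $\bd$ are isomorphic. If $U=U'=Y$, then $\Phi=\p^j\circ g^*$ for a unique $j\in\bZ$ and a unique isomorphism of chains $g:M_{\bd}\to M_{\bc}$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:pin} and~\ref{l:induce} we may assume that $U=U'$. Then $\theta$ commutes with $\psi_U$ and maps some point into its own orbit. By minimality $\theta$ is a power of $\psi_U$. After composing $\Phi$ with a power of $\p_U$, we may assume that $\theta$ is the identity. Return times depend only on $y$, so the formula $\Phi(\p^kz)=\p^k\Phi(z)$ extends $\Phi$ to a conjugacy $X_{\bc}\to X_{\bd}$ that commutes with $\pi$.

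Let $S_m$ be a nonempty shape of $\bd$. For some shape $S_p$ of $\bc$, the conjugacy induces a factor map $X^p\to X^m$, which we write as $(y,x)\mapsto(y,x')$. Let $n$ be large and let $u$ be an $n$-site. The descendants of $u$ lie between $u^-$ and $u^+$, and realize all addresses. So, by (T1) and Lemma~\ref{l:local}, $x_n'(u)$ is a function of the types and letters $x_n$ at $u^-$, $u$ and $u^+$.

Apply this to the catalogue of the marker centred at an $(n+1)$-site $s$. Its sites and their neighbours are children of $s$, with fixed types and indices. It follows that $x'_{n+1}(s)$ is a function of $x_{n+1}(s)$ alone.

All letters occur in $X^p$. Hence, for all large $n$, there is a map $\Phi_n:W_n^p\to W_n^m$ with $x_n'=\Phi_n\circ x_n$, and $\Phi_{n+1}$ is $\Phi_n$ applied entrywise. By Proposition~\ref{p:letters}, our factor map is $\al^*$ for some arrow $\al:m\to p$.

Distinct points of $M_{\bc}$ give distinct coordinate functions, by Proposition~\ref{p:minimal}(2). So these arrows fit together into a unique map $g:M_{\bd}\to M_{\bc}$ with $\Phi=g^*$. The same argument applied to $\Phi^{-1}$ produces the inverse of $g$. The integer $j$ in the statement is determined by $\theta$.
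\end{proof}

\begin{theorem}\label{t:min}
Let $(Y,\psi)$ be any Cantor minimal system. There is a Borel assignment of a Cantor minimal system $(X_\G,\p_\G)$ to each graph $\G$, with the following properties.
\begin{enumerate}
\item There is a factor map $X_\G\to Y$ that induces an isomorphism of unital ordered groups $K^0(Y,\psi)\to K^0(X_\G,\p_\G)$. The two systems have the same entropy.
\item The following conditions are equivalent:
\begin{enumerate}
\item $\G$ and $\G'$ are isomorphic;
\item $\p_\G$ and $\p_{\G'}$ are conjugate;
\item $\p_\G$ is Kakutani equivalent to $\p_{\G'}$ or to $\p_{\G'}^{-1}$.
\end{enumerate}
\item There is a continuous homomorphism from the centralizer of $\p_\G$ onto $\Aut(\G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the interlaced version, and let $X_\G=X_{\bc(\G)}$. Number the points of $M_{\bc(\G)}$ in order of appearance. Then $X_\G$ is an invariant subset of the fixed Cantor set $Y\times(A_0^{\bN})^{\bZ}$. By Proposition~\ref{p:chain}(1), whether it meets a given clopen set depends on a finite part of $\G$. The splitting nodes of the tree of a perfect closed set give a canonical homeomorphism of that set with $\{0,1\}^{\bN}$. So the assignment is Borel.

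Assertion (1) follows from Propositions~\ref{p:minimal} and~\ref{p:K}. In (2), (a) implies (b) by Proposition~\ref{p:chain}, and (b) trivially implies (c). Assume (c). By (1) and (K1), each nonempty clopen subset of $X_\G$ has the same class as some $\pi^{-1}(U)$, and likewise for $X_{\G'}$. Lemma~\ref{l:induce} therefore gives a map $\Phi$ of the kind considered above. Propositions~\ref{p:rigid} and~\ref{p:chain} now give (a).

For (3), send $\p^j\circ g^*$ to the automorphism of $\G$ induced by $g^{-1}$. By the same two propositions this is a surjective homomorphism. It is continuous on each of the closed sets where $j$ is constant. So it is a Borel homomorphism of Polish groups, and hence continuous.
\end{proof}

Every closed subgroup of $S_\infty$ is isomorphic to the automorphism group of a graph. Thus (K2) gives the following.

\begin{corollary}\label{c:soe}
In every strong orbit equivalence class of Cantor minimal systems:
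\begin{enumerate}
\item conjugacy is Borel complete, even among the systems having any one value of the entropy that occurs in the class;
\item graph isomorphism is Borel reducible to flip conjugacy and to Kakutani equivalence;
\item every closed subgroup of $S_\infty$ is a quotient of the centralizer of some system.
\end{enumerate}
\end{corollary}

\section{Ordered Bratteli diagrams with a prescribed AF algebra}\label{s:taf}

Cutting $X_\G$ at a single point would destroy the conjugacies of Theorem~\ref{t:min}, and cutting it along a fibre of $\pi$ would enlarge the dimension group. We therefore use the straight version in this section.

In that version the descendants of an $n$-site $s$ form the interval $[s-\kappa_n,s^+-\kappa_n)$. These intervals, sorted by type, are the towers of a Kakutani--Rohlin partition of $Y$ with base $\psi^{-\kappa_n}B_n$. By (T1) the partitions are nested and generate the topology. Their bases shrink to $y_*$. Let $\cD_Y$ be the resulting ordered Bratteli diagram. Below its root it has the vertex sets $V_0,V_1,\dots$. The edges into $t\in V_{n+1}$ correspond, in order, to the children $u$ of a site of type $t$, and the edge $u$ has source $\tau_n(u)$.

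\begin{definition}
For a chain $\bc$, the ordered Bratteli diagram $\cD_{\bc}$ has vertex sets $V_n\times W_n^{c_n}$, $n\ge0$, and a root joined once to each vertex of level $0$. The edges into $(t,w)\in V_{n+1}\times W_{n+1}^{c_{n+1}}$ correspond, in order, to the children $u$ of a site of type $t$. The edge $u$ has source
\[
\big(\tau_n(u),\ w_{\iota_n(u)}|_{S_{c_n}}\big).
\]
\end{definition}

Because of the rich zone, each vertex is joined to every vertex of the next level.

\begin{lemma}\label{l:env}
$\cD_{\bc}$ and $\cD_Y$ have isomorphic AF algebras.
\end{lemma}

\begin{proof}
The connecting map in the dimension group of $\cD_{\bc}$ sends an integer-valued function $f$ on $V_n\times W_n^{c_n}$ to
\[
(t,w)\mapsto\sum_uf\big(\tau_n(u),\,w_{\iota_n(u)}|_{S_{c_n}}\big).
\]
All markers of a given level are alike. So the multiset of pairs $(\tau_n(u),\iota_n(u))$ over the children of an $(n+1)$-site $s$ equals that over the $n$-sites in $[s,s^+)$. By (B3) it is $G_n$-invariant. Since $G_n$ is transitive on $W_{n+1}^{c_{n+1}}$, the sum does not depend on $w$.

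The functions independent of $w$ form a copy of the inductive system of $\cD_Y$, with its order and order unit. We have just seen that every function is carried into this subsystem in one step. So the two dimension groups are isomorphic as unital ordered groups, and Elliott's theorem \cite{El} applies.
\end{proof}

\begin{lemma}\label{l:vershik}
The Ver\v{s}ik partial dynamical systems of $\cD_{\bc}$ and $\cD_{\bd}$ are conjugate if and only if $\bc$ and $\bd$ are isomorphic.
\end{lemma}

\begin{proof}
Let $P_{\bc}$ be the path space of $\cD_{\bc}$. A path consists of a path in $\cD_Y$, that is, a point $y\in Y$, together with compatible letters in $W_n^{c_n}$ at the ancestors $0^{(n)}$ of $0$. Taking entries of the later letters extends each letter to all of $M_{\bc}$. In this way $P_{\bc}$ is identified with the space of pairs $(y,(w_n))$ such that
\[
w_n\in A_n^{M_{\bc}},\qquad w_n=(w_{n+1})_{\iota_n(0^{(n)})},
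\]
and such that, for each shape $S_c$ of the chain, $w_n|_{S_c}\in W_n^c$ for all large $n$ (equivalently, for all $n\ge c$). The topology is the product topology. The Ver\v{s}ik map is defined when $\psi y\ne y_*$. It replaces $y$ by $\psi y$ and leaves $w_n$ unchanged for large $n$. An isomorphism of chains preserves this description, and so gives a conjugacy.

For the converse we recover $X_{\bc}$ from the partial system. Define a continuous map $\rho:X_{\bc}\to P_{\bc}$ by
\[
\rho(y,x)=\big(y,(x_n(0^{(n)}))_n\big).
\]
Let $Y^\circ$ be the complement of the orbit of $y_*$. The paths over $Y^\circ$ are exactly those whose Ver\v{s}ik orbits are infinite in both directions. For $y\in Y^\circ$, the intervals of descendants of $0^{(n)}$ exhaust $\bZ$. Hence $\rho$ maps $\pi^{-1}(Y^\circ)$ bijectively onto these paths, and carries $\p$ to the Ver\v{s}ik map there.

Now $\rho(z)$ determines $y$ and $x(0)$. So $z\mapsto(\rho(\p^kz))_{k\in\bZ}$ embeds $X_{\bc}$ equivariantly in $P_{\bc}^{\bZ}$. By minimality $\pi^{-1}(Y^\circ)$ is dense. The image is therefore the closure of the set of two-sided Ver\v{s}ik orbits. Consequently a conjugacy of the partial systems induces a conjugacy $X_{\bc}\to X_{\bd}$, and Proposition~\ref{p:rigid} applies.
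\end{proof}

\begin{theorem}\label{t:taf}
Let $\fB$ be a unital, simple, infinite-dimensional AF algebra. There is a Borel assignment of an ordered Bratteli diagram $\cD_\G$ to each graph $\G$ such that $\fA(\cD_\G)$ has C$^*$-envelope isomorphic to $\fB$, and such that $\fA(\cD_\G)$ and $\fA(\cD_{\G'})$ are isometrically isomorphic if and only if $\G$ and $\G'$ are isomorphic.

Thus isometric isomorphism of the standard $\bZ$-analytic TAF algebras with C$^*$-envelope $\fB$ is Borel complete.
\end{theorem}

\begin{proof}
By (K1), choose $(Y,\psi)$ with $K^0(Y,\psi)\cong K_0(\fB)$. Then the AF algebra of $\cD_Y$ is isomorphic to $\fB$. Put $\cD_\G=\cD_{\bc(\G)}$. Each finite part of this diagram depends on a finite part of $\G$. Lemma~\ref{l:env} identifies the envelope. The equivalence follows from Theorem~\ref{t:PP}, Lemma~\ref{l:vershik} and Proposition~\ref{p:chain}.
\end{proof}

\begin{remark}
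It is essential in Theorem~\ref{t:taf} to allow several maximal and minimal paths, as \cite{PP} does. For simple diagrams with only one of each, the isomorphism relation is Borel by \cite{Ka}, and so is not Borel complete.
\end{remark}

We end by showing why isomorphisms of graphs had to be lifted by a back-and-forth argument.

\begin{example}\label{e:torsion}
Let $\vartheta$ be irrational, and suppose that $K^0(X,\p)$ is $\bZ+\vartheta\bZ$, with the order of the real line and order unit $1$. Then $\p$ has a unique invariant probability measure $\mu$, whose values on clopen sets lie in $\bZ+\vartheta\bZ$. Suppose a homeomorphism of prime order $q$ commutes with $\p$. It preserves $\mu$, and by minimality it has no fixed point. It therefore has a clopen fundamental domain of measure $1/q$, which is impossible.

So all centralizers in this strong orbit equivalence class are torsion-free. In this class the surjection of Theorem~\ref{t:min}(3) cannot split when $\Aut(\G)$ has torsion, and no construction relying on symmetries of finite order is available.
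\end{example}

\end{document}
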